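\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tn}{Tn}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Oo}{\mathcal{O}_o}
\newcommand{\I}{\mathcal{I}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
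\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title[Valuative interpolation]{Valuative interpolation for plurisubharmonic functions and on Noetherian domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this article, we study when a valuation can take prescribed values. For an arbitrary family of plurisubharmonic germs, we express the least log discrepancy of an interpolating valuation through Tian functions. This gives a necessary and sufficient condition for interpolation with finite log discrepancy. For finitely many holomorphic germs, we show that one multiplier ideal decides the problem, and we obtain a sharp bound for the log discrepancy. For finitely many ideals, we give a criterion that holds on every Noetherian domain.

Finally, we show that no Borel criterion exists for general data once infinite log discrepancy is allowed. In every dimension $n\ge2$, the set of attainable values can fail to be Borel, both for a sequence of polynomials and for three plurisubharmonic functions.
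\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $o$ be the origin of $\CC^n$, and let $(\Oo,\fm)$ be the local ring of holomorphic germs at $o$. By a \emph{valuation} on an integral domain $R$ we mean a map $\nu\colon R\setminus\{0\}\to\RR_{\ge0}$ such that
\begin{enumerate}
\item $\nu(fg)=\nu(f)+\nu(g)$;
\item $\nu(f+g)\ge\min\{\nu(f),\nu(g)\}$, with the convention $\nu(0)=+\infty$.
\end{enumerate}
We extend $\nu$ to the fraction field, and write $\nu(\fa)=\min_{f\in\fa}\nu(f)$ for a finitely generated fractional ideal $\fa$. A valuation on $\Oo$ is \emph{centered} if $\nu(\fm)>0$. Its \emph{log discrepancy} in the sense of Jonsson--Musta\c{t}\u{a} \cite{JM12} is denoted by $A(\nu)\in[0,+\infty]$.

\begin{Question}\label{q:main}
Let $\{f_j\}_{j\in J}$ be a family of functions and $\{a_j\}_{j\in J}$ a family of numbers. When is there a valuation $\nu$ with $\nu(f_j)=a_j$ for all $j\in J$?
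\end{Question}

We call such a $\nu$ a \emph{solution}. Bao--Guan--Mi--Yuan answered Question \ref{q:main} for finite families in $\Oo$ by means of Rashkovskii's \emph{relative type} \cite{Ras06}
\[
\sigma(u,\varphi)\coloneqq\sup\{c\ge0\colon u\le c\varphi+O(1)\text{ near }o\}.
\]
For nonzero $f_0,\ldots,f_m\in\Oo$, $a_0=0$ and $a_1,\ldots,a_m>0$, put
\begin{equation}\label{eq:data}
F\coloneqq\prod_{0\le j\le m}f_j,\qquad \varphi\coloneqq\max_{1\le j\le m}\frac{\log|f_j|}{a_j},\qquad |a|\coloneqq\sum_j a_j.
\end{equation}
By \cite[Theorem 1.2]{BGMY25}, a solution exists if and only if $\sigma(\log|F|,\varphi)=|a|$. If moreover $o$ is an isolated common zero of $f_1,\ldots,f_m$, some solution is the relative type with respect to a tame maximal weight.

The same authors extended this criterion to irreducible singular germs in \cite{BGMY26a}. In \cite[Theorem 1.2]{BGMY26b} they treated finitely many ideals of an excellent regular domain of equicharacteristic $0$. When that ring is local, \cite[Theorem 1.3]{BGMY26b} characterizes the existence of a solution with $A(\nu)<+\infty$ for a sequence of ideals. There the values are positive and the sum of the ideals is primary to the maximal ideal. To our knowledge these are the strongest earlier results.

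In this article, we allow arbitrary families of plurisubharmonic functions and compute the least log discrepancy of a solution exactly (Theorem \ref{thm:psh}). For finite data, we replace the relative type by a single integrability test with a sharp bound (Theorem \ref{thm:finite}), and we remove all hypotheses on the domain except the Noetherian one (Theorem \ref{thm:noether}). One would then like a criterion for infinite families with no condition on $A(\nu)$. We prove that no Borel criterion of this kind exists (Theorem \ref{thm:borel}).

\subsection{Interpolation of plurisubharmonic functions}

All plurisubharmonic germs are assumed to be $\not\equiv-\infty$. For such a germ $u$, let $\I(u)\subset\Oo$ be the \emph{multiplier ideal}, consisting of the $f$ with $|f|^2e^{-2u}$ integrable near $o$. As in \cite{BFJ08}, a valuation $\nu$ on $\Oo$ is evaluated on $u$ by
\[
\nu(u)\coloneqq\lim_{k\to+\infty}\frac{\nu(\I(ku))}{k}\in[0,+\infty].
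\]
One has $\nu(\log|f|)=\nu(f)$ (Lemma \ref{l:approx}), so plurisubharmonic data include holomorphic data.

Let $J$ be any set, $\{u_j\}_{j\in J}$ a family of plurisubharmonic germs at $o$, and $\{a_j\}_{j\in J}$ nonnegative numbers, not all zero. Let $\mathcal S$ be the collection of finite sets $S\subset J$ with $a_S\coloneqq\sum_{j\in S}a_j>0$. For $S\in\mathcal S$, put
\[
u_S\coloneqq\sum_{j\in S}u_j,\qquad\varphi_S\coloneqq\max_{j\in S,\ a_j>0}\frac{u_j}{a_j},
\]
and consider the \emph{Tian function}
\[
\Tn_S(t)\coloneqq\sup\big\{c\ge0\colon e^{2tu_S-2c\varphi_S}\text{ is integrable near }o\big\},\qquad t\ge0.
\]
Finally, set
\[
\Theta\coloneqq\sup_{S\in\mathcal S}\ \sup_{t\ge0}\big(\Tn_S(t)-ta_S\big)\in[0,+\infty].
\]

\begin{Theorem}\label{thm:psh}
The following two statements are equivalent:
\begin{enumerate}
\item there is a valuation $\nu$ on $\Oo$ with $A(\nu)<+\infty$ and $\nu(u_j)=a_j$ for all $j\in J$;
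\item $\Theta<+\infty$.
\end{enumerate}
When they hold,
\[
\Theta=\min\{A(\nu)\colon\nu(u_j)=a_j\text{ for all }j\in J\}.
\]
\end{Theorem}

Nothing is assumed about the cardinality of $J$ or the singular loci of the $u_j$. The proof also applies to ideals in the setting of \cite{BGMY26b}; see Remark \ref{r:algebraic}. Relative types alone do not decide the problem for plurisubharmonic data.

\begin{Example}
Let $u=-\sqrt{-\log|z|}$ and prescribe the value $1$. The equality $\sigma(u,u)=1$ holds. However, $\I(ku)=\Oo$ for all $k$, so $\nu(u)=0$ for every $\nu$.
\end{Example}

Write $c_o^f(\Phi)\coloneqq\sup\{c\ge0\colon f\in\I(c\Phi)\}$. A plurisubharmonic germ $\Phi$ with an isolated singularity at $o$ and $e^\Phi$ continuous is a \emph{tame weight} \cite{BFJ08} if, for some constant $C$,
\begin{equation}\label{eq:tame}
c_o^f(\Phi)\le\sigma(\log|f|,\Phi)+C\qquad\text{for all }f\in\Oo\setminus\{0\}.
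\end{equation}
It is \emph{maximal} if $(dd^c\Phi)^n=0$ away from $o$. The next corollary extends the second part of \cite[Theorem 1.2]{BGMY25} and gives a converse.

\begin{Corollary}\label{c:tame}
The following two statements are equivalent:
\begin{enumerate}
\item there is a tame maximal weight $\Phi$ such that $\sigma(\log|\cdot|,\Phi)$ is a valuation on $\Oo$ and $\sigma(u_j,\Phi)=a_j$ for all $j\in J$;
\item for some $b>0$, the number $\Theta$ of the data enlarged by the pair $(\log|z|,b)$ is finite.
\end{enumerate}
If $\varphi_S\ge N\log|z|+O(1)$ for some $S\in\mathcal S$ and $N>0$, both are equivalent to $\Theta<+\infty$.
\end{Corollary}

\subsection{Finitely many holomorphic functions}

Return to the data \eqref{eq:data}, numbered so that $a_1\ge\cdots\ge a_m>0$. Let $\fJ\subset\Oo$ be the ideal generated by the holomorphic germs
\begin{equation}\label{eq:J}
F\cdot\frac{\theta_1\wedge\cdots\wedge\theta_n}{dz_1\wedge\cdots\wedge dz_n},\qquad\theta_1,\ldots,\theta_n\in\Big\{dz_1,\ldots,dz_n,\frac{df_0}{f_0},\ldots,\frac{df_m}{f_m}\Big\}.
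\end{equation}

\begin{Theorem}\label{thm:finite}
Put $d\coloneqq\min\{m,n\}$. The following three statements are equivalent:
\begin{enumerate}
\item there is a valuation $\nu$ on $\Oo$ with $\nu(f_j)=a_j$ for $0\le j\le m$;
\item $\fJ\not\subset\I(|a|\varphi)$;
\item there is a quasimonomial valuation $\nu$ on $\Oo$ with $\nu(f_j)=a_j$ for $0\le j\le m$ and
\[
A(\nu)\le a_1+\cdots+a_{d-1}+a_m.
\]
\end{enumerate}
\end{Theorem}

That a solution can be taken quasimonomial was shown in \cite[Appendix A.1]{BGMY25}. The new points are the test (2) and the bound in (3), which does not depend on the functions. The bound is attained for every choice of $a_1,\ldots,a_{d-1},a_m$. Indeed, take $f_0=1$, $f_j=z_j$ for $1\le j<d$, and $f_j=z_d$, $a_j=a_m$ for $j\ge d$. Every solution then has $A(\nu)\ge\nu(z_1\cdots z_d)=a_1+\cdots+a_{d-1}+a_m$.

\begin{Example}
For the functions $z_1$, $z_2$, $z_1+z_2$ on $\CC^2$ we have $\fJ=\fm$. With the values $1,2,3$ we get $\I(6\varphi)=\fm$, so there is no solution. With the values $1,2,1$ we get $z_1\notin\I(4\varphi)$, so there is one.
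\end{Example}

\subsection{Interpolation on Noetherian domains}

Let $R$ be a Noetherian domain, $\fa_1,\ldots,\fa_m$ nonzero fractional ideals, and $a_1,\ldots,a_m$ real numbers of any sign. Put $|a|\coloneqq\sum_j a_j$. For $k\in\ZZ_{\ge0}^m$, write $\fa^k=\fa_1^{k_1}\cdots\fa_m^{k_m}$ and $k\cdot a=\sum_jk_ja_j$.

\begin{Theorem}\label{thm:noether}
The following three statements are equivalent:
\begin{enumerate}
\item there is a valuation $\nu$ on $R$ with $\nu(\fa_j)=a_j$ for all $j$;
\item for every integer $l\ge1$,
\[
(\fa_1\cdots\fa_m)^l\not\subset\sum_{k\cdot a>l|a|}\fa^k;
\]
\item there is a valuation as in \textup{(1)} whose value group contains $\sum_j\ZZ a_j$ as a subgroup of finite index.
\end{enumerate}
\end{Theorem}

For integral ideals and $a_j\ge0$, statement (2) says that the asymptotic Samuel function of the filtration $\big(\sum_{k\cdot a\ge\lambda}\fa^k\big)_\lambda$ takes the value $|a|$ on $\fa_1\cdots\fa_m$. This is the condition of \cite[Theorem 1.2]{BGMY26b}. That criterion therefore needs no regularity, excellence or assumption on the characteristic.

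If the value $+\infty$ is allowed on nonzero elements, existence theorems of this type go back to Bergman \cite{Ber71}. For positive rational $a_j$, one can use Rees valuations \cite{Ree56}. The work here lies in excluding the value $+\infty$ for irrational data without resolution of singularities. The Noetherian hypothesis is needed. In $R=\CC[x,y,y/x,y/x^2,\ldots]$ the data $\fa_1=(x)$, $a_1=1$ satisfy (2), but a solution would have $\nu(y)\ge k$ for all $k$.

\subsection{Valuations of infinite log discrepancy}

Recall that a subset of a Polish space is \emph{Suslin} (or analytic) if it is a continuous image of a Polish space. There are Suslin subsets of $\{0,1\}^\NN$ that are not Borel \cite[\S14]{Kec95}. Here $\NN=\{1,2,\ldots\}$.

\begin{Theorem}\label{thm:borel}
Let $n\ge2$, and let $R$ be $\Oo$ or $\CC[[z_1,\ldots,z_n]]$. For every Suslin set $E\subset\{0,1\}^\NN$ there are polynomials $f_j\in\CC[z_1,z_2]$, $j\in\NN$, and a continuous injection $\eta\mapsto(a_j(\eta))_j$ of $\{0,1\}^\NN$ into $\NN^\NN$, such that the following are equivalent:
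\begin{enumerate}
\item there is a valuation $\nu$ on $R$ with $\nu(f_j)=a_j(\eta)$ for all $j$;
\item $\eta\in E$.
\end{enumerate}
In particular, for a suitable sequence of polynomials, the set of all value sequences $(\nu(f_j))_j$ is not a Borel subset of $\RR^\NN$.
\end{Theorem}

\begin{Corollary}\label{c:borel}
For $n\ge2$ there are plurisubharmonic germs $u_1,u_2,u_3$ at $o$ such that
\[
\big\{(\nu(u_1),\nu(u_2),\nu(u_3))\colon\nu\text{ is a valuation on }\Oo\big\}\cap\RR^3
\]
is not a Borel set.
\end{Corollary}

For fixed functions, the criteria of \cite{BGMY25,BGMY26b} and of Theorem \ref{thm:psh} are Borel conditions on the values. So is any condition formed from countably many Borel functions of the values by suprema, limits and comparisons. No such condition answers Question \ref{q:main} for a general sequence of polynomials. Likewise, no such condition lets one drop $A(\nu)<+\infty$ from Theorem \ref{thm:psh}, even when $J$ has three elements. The range $n\ge2$ is optimal, since for $n=1$ every valuation is a multiple of the order of vanishing.

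\section{Preliminaries}

\subsection{Log resolutions and integrability}\label{sec:res}

Let $\Val$ be the set of valuations on $\Oo$, including the trivial one, with the topology of pointwise convergence. We use the following facts from \cite[Sections 3--5]{JM12}, applied to the excellent regular scheme $\Spec\Oo$.

The function $A\colon\Val\to[0,+\infty]$ is homogeneous and lower semicontinuous. Let $\pi\colon Y\to\Spec\Oo$ be a projective log resolution of nonzero ideals $\fa_1,\ldots,\fa_m$. We also regard $\pi$ as a proper modification of a neighborhood of $o$. At each $p\in\pi^{-1}(o)$, choose a regular system of parameters $w_1,\ldots,w_n$ in which the ideals $\fa_j\mathcal O_Y$ and the Jacobian $J_\pi$ are monomial up to units. For $s\in\RR^n_{\ge0}$, let $\mu_s$ be the monomial valuation on holomorphic germs at $p$ with $\mu_s(w_i)=s_i$. Then $\nu_{p,s}(f)\coloneqq\mu_s(f\circ\pi)$ is a quasimonomial valuation, and
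\begin{equation}\label{eq:A}
A(\nu_{p,s})=\mu_s(w_1\cdots w_nJ_\pi).
\end{equation}
Every $\nu\in\Val$ has a \emph{retraction} $\nu'$, which is of the form $\nu_{p,s}$ and satisfies
\begin{equation}\label{eq:retract}
\nu'\le\nu,\qquad A(\nu')\le A(\nu),\qquad\nu'(\fa_j)=\nu(\fa_j)\quad(1\le j\le m).
\end{equation}

For an ideal $\fa$ with generators $g_i$, write $|\fa|^2=\sum_i|g_i|^2$. Call $H\colon\RR^m\to\RR$ \emph{admissible} if it is Lipschitz and $H(tx)=tH(x)$ for $t\ge0$. The next lemma is the usual computation of integrability on a resolution.

\begin{Lemma}\label{l:analytic}
Let $H$ be admissible. Put
\[
\psi\coloneqq H(-\log|\fa_1|,\ldots,-\log|\fa_m|),\qquad H(\nu)\coloneqq H(\nu(\fa_1),\ldots,\nu(\fa_m)).
\]
\begin{enumerate}
\item If $e^{2\psi}$ is integrable near $o$, then $H(\nu)\le A(\nu)$ for all $\nu\in\Val$.
\item If it is not, then $H(\nu)\ge A(\nu)>0$ for some $\nu=\nu_{p,s}$.
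\item If $\psi$ is bounded above near $o$, then $H(\nu)\le0$ for all $\nu\in\Val$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Near $p$, put $s_i=-\log|w_i|$. Then $-\log|\fa_j|\circ\pi=\nu_{p,s}(\fa_j)+O(1)$. By \eqref{eq:A}, the integral of $e^{2\psi\circ\pi}|J_\pi|^2$ over a small polydisc is comparable to
\[
\int_{[s_0,+\infty)^n}e^{2g(s)}\,ds,\qquad g(s)\coloneqq H(\nu_{p,s})-A(\nu_{p,s}).
\]
The function $g$ is Lipschitz and homogeneous. If $g<0$ on $\RR^n_{\ge0}\setminus\{0\}$, the integral converges. If $g(s^*)\ge0$ for some $s^*\ne0$, then $g$ is bounded below on the tube $[s_0,s_0+1]^n+\RR_{\ge0}s^*$, and the integral diverges.

Now (1) follows from \eqref{eq:retract}, and (2) from the compactness of $\pi^{-1}(o)$. For (3), apply (1) to $tH$ and to the retraction $\nu'$, which has finite log discrepancy, and let $t\to+\infty$.
\end{proof}

\subsection{Valuations of plurisubharmonic functions}

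For a plurisubharmonic germ $u$ and $k\in\NN$, put $u^{(k)}\coloneqq\frac1k\log|\I(ku)|$. Demailly's approximation theorem \cite{Dem92} gives $u\le u^{(k)}+O(1)$ near $o$. By definition, $e^{2k(u^{(k)}-u)}$ is integrable near $o$. Hence
\begin{equation}\label{eq:expint}
e^{2k|u-u^{(k)}|}\text{ is integrable near }o.
\end{equation}
The subadditivity theorem \cite{DEL00} gives $\I((k+l)u)\subset\I(ku)\I(lu)$. So the limit defining $\nu(u)$ exists and equals $\sup_k\nu(\I(ku))/k$. Clearly $u\le v+O(1)$ implies $\nu(u)\ge\nu(v)$.

The next two lemmas are essentially contained in \cite{BFJ08,JM12}. We include the proofs because our valuations need not be centered.

\begin{Lemma}\label{l:approx}
Let $\nu\in\Val$.
\begin{enumerate}
\item $\nu(c\log|\fa|)=c\,\nu(\fa)$ for every nonzero ideal $\fa$ and every $c>0$.
\item If $A(\nu)<+\infty$, then $0\le\nu(u)-\nu(u^{(k)})\le A(\nu)/k$.
\end{enumerate}
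\end{Lemma}

\begin{proof}
(1) Put $\mathfrak b_k=\I(kc\log|\fa|)$. It contains $\fa^{\lceil kc\rceil}$, which gives ``$\le$''. Let $\nu'$ be the retraction of $\nu$ for a log resolution of $\fa$. Since $|\mathfrak b_k|^2|\fa|^{-2kc}$ is integrable, Lemma \ref{l:analytic} gives
\[
kc\,\nu(\fa)=kc\,\nu'(\fa)\le\nu'(\mathfrak b_k)+A(\nu')\le\nu(\mathfrak b_k)+A(\nu').
\]
Divide by $k$ and let $k\to+\infty$.

(2) The first inequality is clear from (1). As $u\le u^{(l)}+O(1)$, the function $e^{2k(u^{(k)}-u^{(l)})}$ is integrable near $o$. Lemma \ref{l:analytic} gives $k\nu(u^{(l)})-k\nu(u^{(k)})\le A(\nu)$. Let $l\to+\infty$.
\end{proof}

\begin{Lemma}\label{l:compact}
For $M<+\infty$, the set $\Val_M\coloneqq\{\nu\in\Val\colon A(\nu)\le M\}$ is compact, and $\nu\mapsto\nu(u)$ is continuous on it for every plurisubharmonic germ $u$.
\end{Lemma}

\begin{proof}
For each $f\ne0$ choose $c_f>0$ with $|f|^{-2c_f}$ integrable near $o$. By Lemma \ref{l:analytic}, $\nu(f)\le A(\nu)/c_f$. So $\Val_M$ lies in the compact space $\prod_f[0,M/c_f]$. It is closed there, because the valuation axioms are closed conditions and $A$ is lower semicontinuous. By Lemma \ref{l:approx}, $\nu(u)$ is the uniform limit on $\Val_M$ of the continuous functions $\nu(\I(ku))/k$.
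\end{proof}

We now pass from ideals to plurisubharmonic functions. The combination of Demailly's approximation with H\"older's inequality is taken from \cite{DK01,FJ05,BFJ08}. We need it for functions $H$ that are not monotone.

\begin{Proposition}\label{p:integrability}
Let $u_1,\ldots,u_m$ be plurisubharmonic germs and let $H$ be admissible. Put $\psi\coloneqq H(-u_1,\ldots,-u_m)$, and $H(\nu)\coloneqq H(\nu(u_1),\ldots,\nu(u_m))$ when $A(\nu)<+\infty$.
\begin{enumerate}
\item If $e^{2\psi}$ is integrable near $o$, then $H(\nu)\le A(\nu)$ whenever $A(\nu)<+\infty$.
\item If it is not, then for each $\varepsilon\in(0,1)$ there is a quasimonomial $\nu$ with $H(\nu)\ge(1-\varepsilon)A(\nu)>0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $L>0$ be a Lipschitz constant of $H$ for the maximum norm. Take $k>2L$ and put $\delta=L/k$. Define $\psi_k$ and $H_k(\nu)$ like $\psi$ and $H(\nu)$, with $u_j^{(k)}$ in place of $u_j$. Put $\rho=|\psi-\psi_k|/\delta$. By \eqref{eq:expint}, $e^{2\rho}$ is integrable near $o$. By Lemma \ref{l:approx},
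\[
|H(\nu)-H_k(\nu)|\le\delta A(\nu).
\]

(1) We have $(1-\delta)\psi_k\le(1-\delta)\psi+\delta\rho$. By convexity of the exponential, $e^{2(1-\delta)\psi_k}$ is integrable. Lemma \ref{l:analytic} gives $(1-\delta)H_k(\nu)\le A(\nu)$. Let $k\to+\infty$.

(2) We have $\psi\le(1-\delta)\frac{\psi_k}{1-\delta}+\delta\rho$, so $e^{2\psi_k/(1-\delta)}$ is not integrable. Lemma \ref{l:analytic} gives a quasimonomial $\nu$ with $H_k(\nu)\ge(1-\delta)A(\nu)>0$. Then $H(\nu)\ge(1-2\delta)A(\nu)$, and it suffices to take $2\delta\le\varepsilon$.
\end{proof}

\subsection{Three known results}

\begin{Theorem}[Strong openness, \cite{GZ15}]\label{thm:open}
For every plurisubharmonic germ $u$ there is $\varepsilon>0$ with $\I((1+\varepsilon)u)=\I(u)$.
\end{Theorem}

\begin{Theorem}[Lelong's inequality, \cite{Lel57}]\label{thm:lelong}
Let $Z$ be a closed analytic subset of pure dimension $n$ in a ball of radius $r$ in $\CC^N$. If $Z$ contains the center, its volume is at least $\pi^nr^{2n}/n!$.
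\end{Theorem}

The last result is needed only for Corollary \ref{c:tame}.

\begin{Theorem}[{\cite[Theorem 1.11 and the paragraph after it]{BGMY25}}]\label{thm:weight}
If $\nu\in\Val$ is centered and $A(\nu)<+\infty$, then $\nu=\sigma(\log|\cdot|,\Phi)$ for some tame maximal weight $\Phi$.
\end{Theorem}

\section{Proofs of Theorem \ref{thm:psh} and its corollary}

In this section, we combine Proposition \ref{p:integrability} with the compactness of $\Val_M$. The idea of forcing $\nu(u_j)$ down to $a_j$ by letting $t\to+\infty$ in a Tian function comes from \cite{BGMY25}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:psh}}]
For $S\in\mathcal S$ and $c,t\ge0$, we have $tu_S-c\varphi_S=H((-u_j)_{j\in S})$ with the admissible function
\[
H(x)=c\min_{j\in S,\ a_j>0}\frac{x_j}{a_j}-t\sum_{j\in S}x_j.
\]

\emph{Step 1. Every solution $\nu$ satisfies $\Theta\le A(\nu)$.}

We may assume $A(\nu)<+\infty$. If $e^{2tu_S-2c\varphi_S}$ is integrable near $o$, Proposition \ref{p:integrability} gives $c-ta_S=H(\nu)\le A(\nu)$. Take the supremum over $c$, $t$ and $S$.

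\emph{Step 2. If $\Theta<+\infty$, there is a solution $\nu$ with $A(\nu)\le\Theta$.}

For $S\in\mathcal S$, $t>0$ and $M>\Theta$, put
\[
Z(S,t,M)\coloneqq\Big\{\nu\in\Val_M\colon a_j\le\nu(u_j)\le a_j+\frac Mt\text{ for all }j\in S\Big\}.
\]
This set is compact by Lemma \ref{l:compact}. We claim that it is not empty.

Choose $M'\in(\Theta,M)$ and put $c=ta_S+M'$. Then $c>\Tn_S(t)$, so $e^{2tu_S-2c\varphi_S}$ is not integrable near $o$. By Proposition \ref{p:integrability}, some quasimonomial $\nu$ satisfies
\begin{equation}\label{eq:violate}
c\min_{j\in S,\ a_j>0}\frac{\nu(u_j)}{a_j}-t\sum_{j\in S}\nu(u_j)\ge\frac{M'}{M}A(\nu)>0.
\end{equation}
The minimum is therefore positive, and we rescale $\nu$ to make it $1$. Then $\nu(u_j)\ge a_j$ for all $j\in S$, including those with $a_j=0$. Inequality \eqref{eq:violate} becomes
\[
\frac{M'}{M}A(\nu)+t\sum_{j\in S}\big(\nu(u_j)-a_j\big)\le M'.
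\]
All terms on the left are nonnegative, so $\nu\in Z(S,t,M)$. This proves the claim.

The set $Z(S,t,M)$ shrinks when $S$ and $t$ increase and $M$ decreases. So these compact sets have the finite intersection property. A valuation in their intersection has $A(\nu)\le\Theta$ and $\nu(u_j)=a_j$ for all $j\in J$.

The two steps together prove Theorem \ref{thm:psh}.
\end{proof}

\begin{Remark}\label{r:algebraic}
Let $R$ be an excellent regular domain containing $\QQ$, and let $\{\fa_j\}_{j\in J}$ be any family of nonzero ideals. Define
\[
\Tn_S(t)\coloneqq\inf_\nu\frac{A(\nu)+t\sum_{j\in S}\nu(\fa_j)}{\min_{j\in S,\ a_j>0}\nu(\fa_j)/a_j},
\]
where $\nu$ runs over the valuations with positive denominator. For integer $t$, this is the asymptotic jumping number used in \cite{BGMY26b}. Step 1 and \eqref{eq:violate} now follow directly from the definition. The set $\Val_M$ is compact as before, with $c_f$ any positive number not exceeding the log canonical threshold of $f$. So Theorem \ref{thm:psh} holds in this setting too.

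This extends \cite[Theorem 1.3]{BGMY26b} to non-local rings, arbitrary index sets and nonnegative values, with no hypothesis on $\sum_j\fa_j$. It also identifies the supremum appearing there with the least log discrepancy.
\end{Remark}

\begin{proof}[\textbf{Proof of Corollary \ref{c:tame}}]
Let $\Phi$ be a tame weight, with constant $C$ in \eqref{eq:tame}, such that $\nu\coloneqq\sigma(\log|\cdot|,\Phi)$ is a valuation. We establish three properties.

First, $\sigma(u,\Phi)=\nu(u)$ for every plurisubharmonic germ $u$. Indeed, $\sigma(u,\Phi)\ge\sigma(u^{(k)},\Phi)=\nu(u^{(k)})$ for all $k$. Conversely, suppose $u\le c\Phi+O(1)$. Then $\I(ku)\subset\I(kc\Phi)$, so $\nu(\I(ku))\ge kc-C$ by \eqref{eq:tame}. Hence $\nu(u)\ge c$.

Second, $\nu$ is centered. The ideal $\I(k\Phi)$ contains a power of $\fm$, and $\nu(\I(k\Phi))\ge k-C>0$ for large $k$.

Third, $A(\nu)\le C$. Consider the data $(\log|f|,\nu(f))$ for all $f\in\Oo\setminus\{0\}$, whose only solution is $\nu$. For $S\in\mathcal S$ and $0<\theta<1$ we have $\varphi_S\le\theta\Phi+O(1)$. With $G=\prod_{f\in S}f$, this gives
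\[
\Tn_S(k)\le c_o^{G^k}(\Phi)\le ka_S+C\qquad(k\in\NN).
\]
The function $\Tn_S(t)-ta_S$ is nondecreasing, because $u_S\le a_S\varphi_S+O(1)$. So $\Theta\le C$ for these data, and Theorem \ref{thm:psh} gives $A(\nu)\le C$.

By these properties and Theorem \ref{thm:weight}, statement (1) holds if and only if there is a centered solution with finite log discrepancy. Since $\nu(\log|z|)=\nu(\fm)$, Theorem \ref{thm:psh} shows that this is equivalent to (2).

Finally, suppose $\varphi_S\ge N\log|z|+O(1)$, and let $\nu$ be a solution with $A(\nu)<+\infty$. Proposition \ref{p:integrability}, applied to $t(N\log|z|-\varphi_S)$, gives $t(1-N\nu(\fm))\le A(\nu)$ for all $t>0$. So $\nu$ is centered, and the last assertion follows.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}

In this section, $|\fJ|$ is formed with the generators \eqref{eq:J}, one for each set of $n$ forms. The implication $(3)\Rightarrow(1)$ is trivial. The use of logarithmic forms in Steps 2 and 3 is modeled on the weight functions of \cite{MN15}.

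\medskip
\emph{Step 1. $(1)\Rightarrow(2)$.}

Suppose $\fJ\subset\I(|a|\varphi)$. By Theorem \ref{thm:open}, there are $c>|a|$ and $r\in(0,1)$ such that the $f_j$ are holomorphic on $B=\{|z|<2r\}$ and
\[
I\coloneqq\int_B|\fJ|^2e^{-2c\varphi}<+\infty.
\]
Consider the closed $n$-dimensional submanifold
\[
X\coloneqq\{(z,\zeta)\in B\times\CC^{m+1}\colon e^{\zeta_j}=f_j(z)\text{ for }0\le j\le m\}.
\]
Locally it is the graph of $(\log f_0,\ldots,\log f_m)$. By the Cauchy--Binet formula, its volume element is $|\fJ|^2/|F|^2$ times the Lebesgue measure in $z$. On $X$, the function
\[
\psi\coloneqq\log|F|-c\varphi=\sum_{0\le j\le m}\operatorname{Re}\zeta_j-c\max_{1\le j\le m}\frac{\operatorname{Re}\zeta_j}{a_j}
\]
is a Lipschitz function of $\zeta$. Let $L$ be a Lipschitz constant.

Let $|q|<r$ and $F(q)\ne0$. Choose a point of $X$ above $q$, and let $Z$ be the intersection of $X$ with the ball of radius $r$ about that point. Then $Z$ is closed in this ball. It projects injectively to $B$, since distinct points of $X$ with the same $z$ are at distance at least $2\pi$. Theorem \ref{thm:lelong} gives
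\[
\frac{\pi^nr^{2n}}{n!}\,e^{2\psi(q)-2Lr}\le\int_Ze^{2\psi}\,dV_X\le\int_Be^{2\psi}\frac{|\fJ|^2}{|F|^2}=I.
\]
So $\psi$ is bounded above near $o$. By Lemma \ref{l:analytic}(3), every valuation satisfies $c\min_{j\ge1}\nu(f_j)/a_j\le\nu(F)$. For a solution this would read $c\le|a|$. Hence there is no solution.

\medskip
\emph{Step 2. If $(2)$ holds, there is a quasimonomial solution.}

Take a log resolution $\pi$ of $\fJ,(f_0),\ldots,(f_m)$. The function $|\fJ|^2e^{-2|a|\varphi}$ is not integrable near $o$. By Lemma \ref{l:analytic}(2), there is $\nu=\nu_{p,s}$ with $s\ne0$ and
\[
|a|\min_{j\ge1}\frac{\nu(f_j)}{a_j}\ge A(\nu)+\nu(\fJ).
\]
The minimum is positive, and we rescale $s$ to make it $1$. Then $\nu(f_j)\ge a_j$ for $0\le j\le m$, and $A(\nu)+\nu(\fJ)\le|a|$.

Near $p$, each $f_j\circ\pi$ is a unit times a monomial. So each form $\theta$ in \eqref{eq:J} satisfies
\[
\pi^*\theta=\sum_{1\le i\le n}b_{\theta,i}\frac{dw_i}{w_i}
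\]
with holomorphic $b_{\theta,i}$. If $\theta_1\wedge\cdots\wedge\theta_n=h\,dz_1\wedge\cdots\wedge dz_n$, then $\det(b_{\theta_l,i})=(h\circ\pi)\,w_1\cdots w_nJ_\pi$. By \eqref{eq:A},
\begin{equation}\label{eq:det}
A(\nu)+\nu(h)=\mu_s\big(\det(b_{\theta_l,i})\big)\ge0.
\end{equation}
Since the germs $Fh$ generate $\fJ$, we get
\[
|a|\ge A(\nu)+\nu(\fJ)\ge\nu(F)=\sum_{0\le j\le m}\nu(f_j)\ge|a|.
\]
Equality holds throughout. So $\nu(f_j)=a_j$ for $0\le j\le m$, and \eqref{eq:det} is zero for some choice of $\theta_1,\ldots,\theta_n$.

\medskip
\emph{Step 3. The bound for $A(\nu)$.}

Let $\kappa$ be the residue field of $\mu_s$, and let $\bar b_\theta\in\kappa^n$ be the reduction of $(b_{\theta,i})_i$. By Step 2, the vectors $\bar b_\theta$ span $\kappa^n$.

Write $f_m\circ\pi=g\,w_1^{e_1}\cdots w_n^{e_n}$ with $g$ a unit. Since $\nu(f_m)>0$, there is an $i$ with $e_is_i>0$. For $\theta=df_m/f_m$, the coefficient $b_{\theta,i}=e_i+w_i\,\partial_ig/g$ then reduces to $e_i\ne0$. Thus $\bar b_{df_m/f_m}\ne0$, and it is part of a basis of $\kappa^n$ chosen among the $\bar b_\theta$.

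For the corresponding forms, \eqref{eq:det} gives $A(\nu)=-\nu(h)$. Let $P$ be the set of $j$ such that $df_j/f_j$ is among these forms. Then $h\prod_{j\in P}f_j$ is holomorphic, $m\in P$, and $P$ has at most $n$ elements. Therefore
\[
A(\nu)\le\sum_{j\in P}a_j\le a_1+\cdots+a_{d-1}+a_m.
\]
This proves $(2)\Rightarrow(3)$ and completes the proof of Theorem \ref{thm:finite}.\qed

\section{Proof of Theorem \ref{thm:noether}}

In this section, we localize an extended Rees algebra at a minimal prime, as in the construction of Rees valuations \cite{Ree56}. This algebra need not be Noetherian, and the main point is the count of values in Step 3.

The implication $(3)\Rightarrow(1)$ is trivial. If (1) holds, every element of $\sum_{k\cdot a>l|a|}\fa^k$ has value greater than $l|a|$, whereas $\nu((\fa_1\cdots\fa_m)^l)=l|a|$. This gives (2).

Assume (2). If all $a_j$ vanish, the trivial valuation satisfies (3). Otherwise $\Gamma\coloneqq\sum_j\QQ a_j$ is dense in $\RR$ and has dimension $r\ge1$ over $\QQ$. Let $K=\Frac R$.

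\medskip
\emph{Step 1. We construct a valuation that may take the value $+\infty$.}

The group algebra $K[T^\Gamma]$ is a domain. Consider its graded subring and ideal
\[
\mathcal R\coloneqq\sum_{k,\ \gamma\ge0}\fa^k\,T^{\gamma-k\cdot a},\qquad\mathcal N\coloneqq\sum_{k,\ \gamma>0}\fa^k\,T^{\gamma-k\cdot a},
\]
where $k\in\ZZ^m_{\ge0}$ and $\gamma\in\Gamma$. The part of $\mathcal N$ of degree $-l|a|$ is $\big(\sum_{k\cdot a>l|a|}\fa^k\big)T^{-l|a|}$. So (2) says that no power of the finitely generated ideal $\fa_1\cdots\fa_mT^{-|a|}\mathcal R$ lies in $\mathcal N$. Hence some prime $\mathfrak p$ minimal over $\mathcal N$ does not contain this ideal. In particular,
\begin{equation}\label{eq:notin}
\fa_jT^{-a_j}\not\subset\mathfrak p\qquad(1\le j\le m).
\end{equation}

Let $V$ be a valuation ring of $\Frac\mathcal R$ dominating $\mathcal R_{\mathfrak p}$. For $x\in V$, define
\[
v(x)\coloneqq\sup\{\gamma\in\Gamma_{\ge0}\colon x\in T^\gamma V\}\in[0,+\infty].
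\]
The elements $T^\gamma$ with $\gamma>0$ are not units of $V$. So $v(T^\gamma)=\gamma$, and $v$ vanishes on $\mathcal R\setminus\mathfrak p$. Clearly $v(x+y)\ge\min\{v(x),v(y)\}$ and $v(xy)\ge v(x)+v(y)$. If $\gamma>v(x)$ and $\gamma'>v(y)$, then $T^\gamma/x$ and $T^{\gamma'}/y$ lie in the maximal ideal of $V$, so $xy\notin T^{\gamma+\gamma'}V$. As $\Gamma$ is dense, $v(xy)=v(x)+v(y)$.

\medskip
\emph{Step 2. We descend to a Noetherian local ring of dimension at most $r$.}

Let $x_1,\ldots,x_N$ be the union of finite generating sets of the $R$-modules $\fa_jT^{-a_j}$. They give a surjection $R[X_1,\ldots,X_N]\to\mathcal R/\mathcal N$. Its kernel is generated by finitely many polynomials $P_i$. Each $P_i(x)$ is a finite sum of terms $T^\gamma Q(x)$ with $\gamma\in\Gamma_{>0}$ and $Q\in R[X]$. Let $\Delta$ be the finite set consisting of these exponents $\gamma$ and the absolute values of the nonzero $a_j$.

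There is a $\QQ$-basis $\alpha_1,\ldots,\alpha_r$ of $\Gamma$ with all $\alpha_i>0$ and $\Delta\subset\sum_i\ZZ_{\ge0}\alpha_i$. To see this, identify $\Gamma$ with $\QQ^r$. The positive elements are the rational points of an open half-space of $\RR^r$. The finite set $\Delta$ lies in the interior of a simplicial cone whose generators belong to this half-space. Perturb the generators to rational vectors, and divide them by a suitable integer.

Put
\[
\mathcal R'\coloneqq R[x_1,\ldots,x_N,T^{\alpha_1},\ldots,T^{\alpha_r}],\qquad\mathcal N'\coloneqq(T^{\alpha_1},\ldots,T^{\alpha_r})\mathcal R'.
\]
Both maps $R[X]\to\mathcal R'/\mathcal N'\to\mathcal R/\mathcal N$ are surjective, and the first already kills every $P_i$. So the second is an isomorphism. Consequently $\mathfrak q\coloneqq\mathfrak p\cap\mathcal R'$ is minimal over $\mathcal N'$.

Thus $D\coloneqq\mathcal R'_{\mathfrak q}\subset V$ is a Noetherian local domain, and $\mathcal N'D$ is primary to its maximal ideal. By Krull's height theorem, $\dim D\le r$.

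\medskip
\emph{Step 3. The function $v$ is finite on $D\setminus\{0\}$.}

Let $\mathfrak P$ be the prime ideal $\{x\in D\colon v(x)=+\infty\}$, and put $e=\dim D/\mathfrak P$ and $\delta=\min_i\alpha_i$. For $l\in\NN$, we have $v\ge l\delta$ on $\mathfrak P+(\mathcal N'D)^l$. The values $\lambda<l\delta$ taken by $v$ on $D$ give a chain of distinct ideals $\{x\in D\colon v(x)\ge\lambda\}$, each strictly containing $\mathfrak P+(\mathcal N'D)^l$. By the Hilbert--Samuel theorem, there is a constant $C$ with
\begin{equation}\label{eq:count}
\#\big(v(D)\cap[0,l\delta)\big)\le\operatorname{length}\big(D/(\mathfrak P+(\mathcal N'D)^l)\big)\le Cl^e.
\end{equation}

On the other hand, $v(D)$ contains $\sum_i\ZZ_{\ge0}\alpha_i$, and the $\alpha_i$ are linearly independent over $\QQ$. So $(C'+o(1))l^r$ of these numbers lie below $l\delta$, for some $C'>0$. Hence $e\ge r\ge\dim D$. Since $D$ is a domain, $\mathfrak P=0$ and $e=r$.

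\medskip
\emph{Step 4. Conclusion.}

By Step 3, $v$ extends to a real valuation of $\Frac D$. This field contains $K$ and each $T^{a_j}$, and $v(T^{a_j})=a_j$. Let $\nu$ be the restriction of $v$ to $K$; it is nonnegative on $R$. For $f\in\fa_j$ we have $\nu(f)-a_j=v(fT^{-a_j})\ge0$, with equality for some $f$ by \eqref{eq:notin}. So $\nu(\fa_j)=a_j$.

Put $\Lambda=\sum_i\ZZ\alpha_i$. Each coset of $\Lambda$ that meets $v(D\setminus\{0\})$ contributes at least $(C'+o(1))l^r$ values below $l\delta$. By \eqref{eq:count}, there are at most $C/C'$ such cosets. They form a finite submonoid of $\RR/\Lambda$, hence a finite subgroup. So the value group of $v$ on $\Frac D$ is finitely generated of rank $r$. The value group of $\nu$ is a subgroup of it and contains $\sum_j\ZZ a_j$, which also has rank $r$. This proves (3), and Theorem \ref{thm:noether} follows.\qed

\section{Proofs of Theorem \ref{thm:borel} and Corollary \ref{c:borel}}

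In this section, we encode a Suslin set by Puiseux series. For the description of plane valuations by such series, see \cite{FJ04}. Write $x=z_1$ and $y=z_2$.

\subsection{Polynomials that read a Puiseux expansion}

Put $q_i=1$ for odd $i$ and $q_i=i$ for even $i$. Set
\[
\beta_i\coloneqq4i+\frac1{q_i},\qquad\Sigma_i\coloneqq\{0\}\cup\{\zeta\in\CC\colon\zeta^{q_i}=1\},\qquad W_k\coloneqq\Sigma_1\times\cdots\times\Sigma_k.
\]
For $s\in W_k$, let $\gamma_s\coloneqq\sum_{i\le k}s_ix^{\beta_i}$ and $|s|\coloneqq(|s_1|,\ldots,|s_k|)\in\{0,1\}^k$. If $s\ne s'$ first differ at the index $i$, then $\ord(\gamma_s-\gamma_{s'})=\beta_i\le4k+1$. So
\[
N_k\coloneqq\sum_{s'\ne s}\ord(\gamma_s-\gamma_{s'})=\sum_{i\le k}\beta_iq_i\prod_{i<l\le k}(q_l+1)
\]
is a positive integer independent of $s$. Put $M_k\coloneqq N_k+4k+3$. For $U\subset\{0,1\}^k$, define
\[
G_k\coloneqq\prod_{s\in W_k}(y-\gamma_s),\qquad L_s\coloneqq\frac{G_k}{y-\gamma_s},\qquad h_U\coloneqq x^{N_k+1}+\sum_{s\in W_k,\ |s|\notin U}L_s.
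\]
Multiplying $x^{1/k!}$ by a $k!$-th root of unity permutes the $\gamma_s$ and preserves $|s|$. Hence $G_k$ and $h_U$ belong to $\CC[x,y]$.

\begin{Lemma}\label{l:read}
Let $\nu$ be a valuation on $\CC[x^{1/k!},y]$ with $\nu(x)=1$. Then $\nu(G_k)\ge M_k$ if and only if $\nu(y-\gamma_s)\ge4k+3$ for some $s\in W_k$. In that case $s$ is unique, $\nu(G_k)=N_k+\nu(y-\gamma_s)$, and
\[
\nu(h_U)=\begin{cases}N_k+1&\text{if }|s|\in U,\\ N_k&\text{if }|s|\notin U.\end{cases}
\]
\end{Lemma}

\begin{proof}
On $\CC[x^{1/k!}]$ we have $\nu=\ord$. Let $s$ maximize $\nu(y-\gamma_s)$. Then $\nu(y-\gamma_{s'})\le\ord(\gamma_s-\gamma_{s'})$ for $s'\ne s$, so $\nu(G_k)\le N_k+\nu(y-\gamma_s)$. This gives the ``only if'' part.

Suppose now that $\nu(y-\gamma_s)\ge4k+3$ for some $s$. For $s'\ne s$ we get $\nu(y-\gamma_{s'})=\ord(\gamma_s-\gamma_{s'})\le4k+1$. So $s$ is unique, $\nu(L_s)=N_k$, and $\nu(G_k)=N_k+\nu(y-\gamma_s)\ge M_k$. Also $\nu(L_{s'})\ge M_k-(4k+1)=N_k+2$ for $s'\ne s$. The formula for $\nu(h_U)$ follows.
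\end{proof}

\subsection{Encoding a Suslin set}

Let $E\subset\{0,1\}^\NN$ be Suslin. Then $E$ is the projection of a closed subset of $\{0,1\}^\NN\times\NN^\NN$ \cite[\S14]{Kec95}. The space $\NN^\NN$ is homeomorphic to the set of binary sequences with infinitely many ones. Take the closure in $\{0,1\}^\NN\times\{0,1\}^\NN$ and interleave the two sequences. We obtain a closed set $C\subset\{0,1\}^\NN$ such that $\eta\in E$ if and only if
\begin{equation}\label{eq:witness}
\text{some }\epsilon\in C\text{ has }\epsilon_{2i-1}=\eta_i\text{ for all }i\text{, and }\epsilon_{2i}=1\text{ for infinitely many }i.
\end{equation}
Let $C_k\subset\{0,1\}^k$ be the set of initial segments of length $k$ of elements of $C$. Let $D_i\coloneqq\{\epsilon\in\{0,1\}^{2i-1}\colon\epsilon_{2i-1}=1\}$.

\begin{Proposition}\label{p:encode}
Let $R$ be as in Theorem \ref{thm:borel}. For $\eta\in\{0,1\}^\NN$, the following are equivalent:
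\begin{enumerate}
\item $\eta\in E$;
\item some valuation $\nu$ on $R$ satisfies, for all $k$ and $i$,
\[
\nu(x)=1,\quad\nu(G_k)>M_k,\quad\nu(h_{C_k})=N_k+1,\quad\nu(h_{D_i})=N_{2i-1}+\eta_i;
\]
\item some valuation $\nu$ on $R$ satisfies, for all $k$ and $i$,
\[
\nu(x)=1,\quad\nu(G_k)\ge M_k,\quad\nu(h_{C_k})\ge N_k+1,\quad\nu(h_{D_i})=N_{2i-1}+\eta_i.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
$(1)\Rightarrow(2)$. Take $\epsilon$ as in \eqref{eq:witness}, and put $\gamma=\sum_i\epsilon_ix^{\beta_i}$. The exponents of $\gamma$ tend to $+\infty$ and have unbounded denominators. With indeterminates $\tau_3,\ldots,\tau_n$, define
\[
\nu(g)\coloneqq\ord_x\,g(x,\gamma,x\tau_3,\ldots,x\tau_n)
\]
for any formal power series $g$ in $x^{1/Q},z_2,\ldots,z_n$, where $Q\in\NN$.

We check that $\nu(g)<+\infty$ for $g\ne0$. By expanding in the $\tau_l$, we may assume that $g$ involves only $x^{1/Q}$ and $y$. By the Weierstrass preparation theorem and the Newton--Puiseux theorem, $g$ is the product of a power of $x$, a unit, and finitely many factors $y-\xi$ with $\xi\in\CC[[x^{1/Q'}]]$ for some $Q'$. No such $\xi$ equals $\gamma$. So $\nu$ is a valuation.

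For $s=(\epsilon_1,\ldots,\epsilon_k)$ we have $\nu(y-\gamma_s)\ge\beta_{k+1}>4k+3$. Lemma \ref{l:read} now gives (2).

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Extend $\nu$ to a real valuation of an algebraic closure of $\Frac R$, and fix compatible roots of $x$ there. The extension is nonnegative on elements integral over $R$.

By Lemma \ref{l:read}, for each $k$ there is a unique $s^{(k)}\in W_k$ with $\nu(y-\gamma_{s^{(k)}})\ge4k+3$. Since $\beta_{k+1}>4k+3$, uniqueness shows that $s^{(k+1)}$ extends $s^{(k)}$. We thus get an infinite sequence $(s_i)$, and we put $\epsilon_i=|s_i|$. By the same lemma, $(\epsilon_1,\ldots,\epsilon_k)\in C_k$ for all $k$, and $\epsilon_{2i-1}=\eta_i$ for all $i$. As $C$ is closed, $\epsilon\in C$.

Suppose $\epsilon_{2i}=1$ for only finitely many $i$. Then $\gamma=\sum_is_ix^{\beta_i}$ is a power series in $x^{1/Q}$ for some $Q$. It converges, because $|s_i|\le1$. So $y-\gamma$ is a nonzero element of $R[x^{1/Q}]$. For every $k$ we have $\gamma-\gamma_{s^{(k)}}\in x^{4k+4}R[x^{1/Q}]$, and hence $\nu(y-\gamma)\ge4k+3$. This is impossible. So \eqref{eq:witness} holds, and $\eta\in E$.
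\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:borel}}]
Let $(f_j)$ enumerate the polynomials
\[
x,\qquad G_k+x^{M_k},\qquad h_{C_k},\qquad h_{D_i}\qquad(k,i\in\NN),
\]
and prescribe the respective values $1$, $M_k$, $N_k+1$ and $N_{2i-1}+\eta_i$. These depend continuously and injectively on $\eta$. A valuation as in Proposition \ref{p:encode}(2) is a solution, and every solution satisfies Proposition \ref{p:encode}(3). So a solution exists if and only if $\eta\in E$.

Thus $E$ is the preimage of the set of value sequences under a continuous map. If $E$ is not Borel, neither is that set.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c:borel}}]
Let $g_j$ be nonzero polynomials, $b_j\in\NN$, and $\lambda_j$ positive rational numbers with $\sum_j\lambda_jb_j<+\infty$. Choose constants $c_j>0$ with $|c_jg_j|\le1$ on the unit polydisc, and put
\begin{equation}\label{eq:series}
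u\coloneqq\sum_j\lambda_j\max\{\log|c_jg_j|,\,b_j\log|x|\}.
\end{equation}
Let $v_l$ be the $l$-th partial sum. There are positive rational numbers $\rho_l\to0$ with $v_l+\rho_l\log|x|\le u\le v_l$ on the polydisc. In particular $u$, a decreasing limit of plurisubharmonic functions, is plurisubharmonic and $\not\equiv-\infty$. Both bounds have the form $c\log|\fa|+O(1)$. So Lemma \ref{l:approx}(1) gives, for every valuation with $\nu(x)=1$,
\[
\nu(u)=\sum_j\lambda_j\min\{\nu(g_j),b_j\}.
\]

Fix a Suslin set $E$ that is not Borel, and let $u_1=\log|x|$. Let $u_2$ be a series \eqref{eq:series} formed from all the pairs $(G_k,M_k)$ and $(h_{C_k},N_k+1)$, and let $a_2$ be its sum $\sum_j\lambda_jb_j$. Then $\nu(u_1)=1$ and $\nu(u_2)=a_2$ hold if and only if $\nu(x)=1$, $\nu(G_k)\ge M_k$ and $\nu(h_{C_k})\ge N_k+1$ for all $k$. For such $\nu$, Lemma \ref{l:read} gives $\nu(h_{D_i})=N_{2i-1}+\eta_i$ for some $\eta\in\{0,1\}^\NN$.

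Let $u_3$ be a series \eqref{eq:series} formed from the pairs $(h_{D_i},N_{2i-1}+1)$, with coefficients satisfying $\lambda'_{i+1}\le\lambda'_i/3$. Then
\[
\nu(u_3)=a_3(\eta)\coloneqq\sum_i\lambda_i'(N_{2i-1}+\eta_i),
\]
and the map $a_3$ is continuous and injective. By Proposition \ref{p:encode}, the point $(1,a_2,a_3(\eta))$ is attained by a valuation if and only if $\eta\in E$. So the set of attained triples is not Borel.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGMY25} S. Bao, Q. Guan, Z. Mi and Z. Yuan, \emph{The existence of valuative interpolation}, arXiv:2510.22244.

\bibitem{BGMY26a} S. Bao, Q. Guan, Z. Mi and Z. Yuan, \emph{The existence of valuative interpolation at a singular point}, arXiv:2601.01396.

\bibitem{BGMY26b} S. Bao, Q. Guan, Z. Mi and Z. Yuan, \emph{An algebraic approach to the existence of valuative interpolation}, arXiv:2602.03179.

\bibitem{Ber71} G. M. Bergman, \emph{A weak Nullstellensatz for valuations}, Proc. Amer. Math. Soc. 28 (1971), 32--38.

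\bibitem{BFJ08} S. Boucksom, C. Favre and M. Jonsson, \emph{Valuations and plurisubharmonic singularities}, Publ. Res. Inst. Math. Sci. 44 (2008), 449--494.

\bibitem{Dem92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem{DEL00} J.-P. Demailly, L. Ein and R. Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. 48 (2000), 137--156.

\bibitem{DK01} J.-P. Demailly and J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler--Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 525--556.

\bibitem{FJ04} C. Favre and M. Jonsson, \emph{The valuative tree}, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem{FJ05} C. Favre and M. Jonsson, \emph{Valuations and multiplier ideals}, J. Amer. Math. Soc. 18 (2005), 655--684.

\bibitem{GZ15} Q. Guan and X. Zhou, \emph{A proof of Demailly's strong openness conjecture}, Ann. of Math. 182 (2015), 605--616.

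\bibitem{JM12} M. Jonsson and M. Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier 62 (2012), 2145--2209.

\bibitem{Kec95} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Math. 156, Springer, 1995.

\bibitem{Lel57} P. Lelong, \emph{Int\'egration sur un ensemble analytique complexe}, Bull. Soc. Math. France 85 (1957), 239--262.

\bibitem{MN15} M. Musta\c{t}\u{a} and J. Nicaise, \emph{Weight functions on non-archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015), 365--404.

\bibitem{Ras06} A. Rashkovskii, \emph{Relative types and extremal problems for plurisubharmonic functions}, Int. Math. Res. Not. (2006), Art. ID 76283.

\bibitem{Ree56} D. Rees, \emph{Valuations associated with ideals (II)}, J. London Math. Soc. 31 (1956), 221--228.

\end{thebibliography}

\end{document}
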